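\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cV}{\mathcal V}

\title{Intervals of percolation thresholds and connective constants of Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an infinite Cayley graph $H$, let $p_*(H)$ be one of
\[
 p_c^{\mathrm{bond}}(H),\qquad p_c^{\mathrm{site}}(H),\qquad 1/\mu(H),
\]
where $\mu$ is the connective constant. These invariants were known to take
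continuum many values. We show that their values fill intervals. For every
sufficiently large integer $d$, each point of
\[
 \left[\frac1{d-1},\,\frac1{d-2}\right]
\]
equals $p_*(H)$ for some Cayley graph $H$ of degree $d$. Hence every
sufficiently small positive number is the bond percolation threshold of a
Cayley graph, and also the site percolation threshold of one, and every
sufficiently large real number is a connective constant. In each case the
degree is the least possible. For every $d\ge4$ we also realize, in degree
$d$, a whole interval beginning at the tree value $1/(d-1)$.

We adapt the interpolation by averaged vertex deletion that Belardo,
Huntington, Oliveira, and Trevisan used for spectral radii of finite graphs.
Deleting generators in place of vertices approximates a target value $p$ to
any fixed power of $p$. An infinite family of independent commutator
relations removes the remaining error.
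\end{abstract}

\section{Introduction}

A \emph{Cayley graph} is here a group $H$ together with a finite symmetric
generating set $S$ not containing the identity. It is a simple graph of degree
$|S|$, and we use the same letter for the group and the graph. When $H$ is
infinite, $p_c^{\mathrm{bond}}(H)$ and $p_c^{\mathrm{site}}(H)$ are the
critical probabilities of Bernoulli bond and site percolation. The connective
constant $\mu(H)$ is the exponential growth rate of the number of
self-avoiding walks from the identity. Fix one of these three models, and let
$p_*$ stand for $p_c^{\mathrm{bond}}$, $p_c^{\mathrm{site}}$, or $1/\mu$
accordingly. If $H$ has degree $d$, counting paths gives
\begin{equation}\label{eq:tree-bound}
 p_*(H)\ge\frac1{d-1},
\end{equation}
with equality for the regular tree.

The systematic study of percolation on Cayley graphs goes back to Benjamini
and Schramm \cite{BS}. A basic inverse problem asks which numbers occur as
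$p_*(H)$. Martineau proved that the connective constants of Cayley graphs
contain a Cantor set \cite{Martineau}. Kassabov and Pak \cite{KP} proved that
both percolation thresholds take continuum many values on Cayley graphs of
degree four, using the strict monotonicity theorem of Martineau and Severo
\cite{MS}. In the other direction, Panagiotis and Severo showed that the
thresholds avoid an interval $(1-\varepsilon,1)$ \cite{PS}. These works leave
open whether any of the three sets of values contains an interval, or even has
positive measure, and we know of no later answer.

\begin{definition}
For the chosen model, $\cP_d$ is the set of values $p_*(H)$ over all infinite
Cayley graphs $H$ of degree $d$.
\end{definition}

All our results hold for each of the three models.

\begin{theorem}[Intervals in large degree]\label{thm:main}
There is an integer $d_0$ such that, for every $d\ge d_0$,
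\[
 I_d:=\left[\frac1{d-1},\,\frac1{d-2}\right]\subseteq\cP_d .
\]
\end{theorem}

The method comes from the work of Belardo, Huntington, Oliveira, and Trevisan
on limit points of spectral radii \cite[Section~2]{BHOT}, which develops an
idea of Alon and Wei \cite[Lemma~3.1]{AlonWei}. They start with a graph on
which the parameter is large although it is small on all small subgraphs.
They delete vertices one at a time, and an averaging argument keeps every step
short. We do the same with the generators of a group, starting from Cayley
graphs that have prescribed girth and many shortest cycles.

There is one new difficulty. In \cite{BHOT} the steps tend to zero because the
number of vertices is unbounded. A Cayley graph of degree $d$ has at most $d$
generators, so deletion alone gives only an approximation. We obtain exact
values from a second interpolation, over an infinite set of relations.

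Consecutive intervals $I_d$ share an endpoint, so we get the following.

\begin{corollary}[A half-line of reciprocal values]\label{cor:halfline}
There is $p_0>0$ such that every $p\in(0,p_0]$ equals $p_*(H)$ for a Cayley
graph $H$ of degree $\lceil1+1/p\rceil$. In particular, every real number at
least $1/p_0$ is the connective constant of a Cayley graph.
\end{corollary}

By \eqref{eq:tree-bound}, no smaller degree is possible. The second
interpolation also works in small degree, including the degree four considered
in \cite{KP}.

\begin{theorem}[Intervals at the tree value]\label{thm:small}
For every $d\ge4$ there is $\varepsilon_d>0$ such that
\[
 \left[\frac1{d-1},\,\frac1{d-1}+\varepsilon_d\right]\subseteq\cP_d .
\]
\end{theorem}

The constants $p_0$ and $\varepsilon_d$ produced by the proofs are effective
but extremely small. We do not determine the whole set of values, and we do not
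treat degree three.

Section~\ref{sec:defect} reduces the problem to prescribing an additive
quantity, the defect, on subcritical graphs. Section~\ref{sec:deletion}
prescribes it approximately and Section~\ref{sec:relations} exactly.
Section~\ref{sec:proofs} deduces the results above.

\section{An additive defect for Cayley graphs}\label{sec:defect}

Fix $p\in(0,1)$. For $x\in H$, define $\tau(x)$ as follows. In bond
percolation it is the probability that $1$ and $x$ are joined by an open path.
In site percolation it is the same probability, conditioned on $1$ being open.
For self-avoiding walk it is $\sum_\gamma p^{|\gamma|}$, summed over the
self-avoiding walks from $1$ to $x$. The susceptibility is
$\chi(H)=\sum_x\tau(x)$. For infinite $H$,
\begin{equation}\label{eq:sharp}
 p_*(H)=\sup\{p:\chi(H)<\infty\}.
\end{equation}
For self-avoiding walk this is the formula for a radius of convergence. For
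percolation it is the sharpness of the phase transition \cite{AB}, proved for
bond and site percolation on all quasi-transitive graphs in \cite{AV}.

By the union bound, both percolation versions of $\tau$ are at most the
self-avoiding version. Thus, if $H$ has degree $n$ and $(n-1)p<1$, then
\[
 \chi(H)\le\chi(T_n)=\frac{1+p}{1-(n-1)p},
\]
where $T_n$ is the $n$-regular tree. Call $H$ \emph{tame} if $(n-1)p\le3/4$.
In that case $\chi(H)\le8$. Whenever $\chi(H)$ is finite, define the
\emph{defect}
\[
 D(H)=\frac1{\chi(H)}-1+\frac{np}{1+p}.
\]
For tame $H$ this equals $1/\chi(H)-1/\chi(T_n)\ge0$. It vanishes on tame
trees, on $\Z$, on $\Z/2$, and on the trivial group.

\subsection{Free products}

A free product is always given the union of the generating sets of its
factors. The next lemma restates the known formula for its critical point; see
Koz\'akov\'a \cite{Kozakova} and Gilch and M\"uller \cite{GM}.

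\begin{lemma}[Free products]\label{lem:free}
Let $H=H_1*\cdots*H_r$ have degree $d$, and suppose that all $\chi(H_i)$ are
finite. If $\chi(H)$ is finite, then $D(H)=\sum_iD(H_i)$. If
\begin{equation}\label{eq:eta}
 \sum_iD(H_i)=\eta_d(p):=\frac{(d-1)p-1}{1+p},
\end{equation}
then $p_*(H)=p$.
\end{lemma}

\begin{proof}
A path from $1$ to an element in normal form passes through all its partial
products, and these are cut vertices. Hence $\tau$ is multiplicative over
syllables. For two factors put $y_i=\chi(H_i)-1$. Summing over normal forms
gives $\chi(H)=(1+y_1)(1+y_2)/(1-y_1y_2)$ if $y_1y_2<1$, and $\chi(H)=\infty$
otherwise. Put $F_i=1-1/\chi(H_i)$. By induction on $r$, the susceptibility
$\chi(H)$ is finite exactly when $\sum F_i<1$, and then
$1-1/\chi(H)=\sum F_i$. This proves additivity.

Condition \eqref{eq:eta} says that $\sum F_i=1$. Each $F_i$ with $H_i$
nontrivial increases strictly with the parameter. So $\chi(H)$ is infinite at
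$p$ and finite below $p$, and \eqref{eq:sharp} applies.
\end{proof}

\subsection{Coverings and cycles}

A \emph{cycle} is a closed walk from $1$ of length at least three with no other
repeated vertex. The two orientations count separately. For a set $\cC$ of
cycles put
\[
 W_i(\cC)=\sum_{C\in\cC}|C|^i\,p^{|C|},
\]
and write $W_i(H)$ when $\cC$ consists of all cycles of $H$. Set $\kappa=1/p$
for site percolation and $\kappa=1$ for the other two models.

A \emph{covering} $H'\to H$ is a homomorphism that restricts to a bijection of
the generating sets. A closed walk in $H$ is \emph{essential} if its lifts to
$H'$ are not closed. The following lemma is a quantitative form of the lifting
argument of Benjamini and Schramm \cite{BS}.

\begin{lemma}[Two-sided covering estimate]\label{lem:cover}
Let $H'\to H$ be a covering of tame Cayley graphs, and let $\cC$ be the set of
essential cycles. Then
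\[
 0\le D(H)-D(H')\le2\kappa W_1(\cC).
\]
If some essential closed walk has length $L$, then
$D(H)-D(H')\ge\kappa p^L/64$.
\end{lemma}

\begin{proof}
Write $\chi=\chi(H)$ and $\chi'=\chi(H')$, so that
$D(H)-D(H')=(\chi'-\chi)/(\chi\chi')$. A shortest essential closed walk is a
translate of a cycle. It therefore suffices to prove that
\[
 0\le\chi'-\chi\le2\kappa\chi\chi'W_1(\cC),
 \qquad
 \chi'-\chi\ge\kappa p^{|C|}\quad\text{for every }C\in\cC .
\]

\emph{Self-avoiding walk.}
Self-avoiding walks lift to self-avoiding walks. So $\chi'-\chi$ is the weight
of the self-avoiding walks in $H'$ whose projections repeat a vertex. The lift
of any $C\in\cC$ is such a walk. Conversely, the first repetition splits any
such walk into a self-avoiding walk of $H$, an essential cycle, and a
self-avoiding walk of $H'$. Hence $\chi'-\chi\le\chi W_0(\cC)\chi'$.

\emph{Bond percolation.}
Explore the almost surely finite cluster $K$ of $1$ in $H$. Each reached vertex
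$u$ receives a lift $\tilde u$, starting with $\tilde1=1$. At each step choose
an unexamined edge $uv$ with $u$ reached, reveal its state, and give the same
state to its lift at $\tilde u$. If it is open and $v$ is new, add it to the
exploration tree and let $\tilde v$ be the other end of that lift. Distinct
edges have distinct lifts. Giving independent states to the remaining edges of
$H'$ therefore yields Bernoulli percolation on $H'$. Its cluster $K'$ of $1$
contains $\tilde K=\{\tilde u:u\in K\}$, so $\chi'\ge\chi$.

Call an oriented edge $(u,v)$ with $u,v\in K$ a \emph{mismatch} if its lift at
$\tilde u$ does not end at $\tilde v$. If $C\in\cC$ is open, one of its edges
is a mismatch, and the examined lift of that edge is open and leaves
$\tilde K$. Thus $\chi'-\chi\ge p^{|C|}$.

Conversely, every open edge leaving $\tilde K$ is the lift at $\tilde u$ of a
mismatch $(u,v)$. Together with the exploration tree, a mismatch closes an
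essential cycle $C$. Base it at its vertex $y$ nearest to the root in the tree,
and orient it along $(u,v)$. The other edges of $C$ are open, and $1$ is joined
to $y$ without using edges of $C$. For given $y$, $C$, and $(u,v)$, this has
probability at most $\tau(y)p^{|C|-1}$. For the lift to be open, either $uv$ or
an independently sampled edge must be open, which contributes a factor at most
$2p$. The expected number of open edges leaving $\tilde K$ is thus at most
$2\chi W_1(\cC)$. Edges with no end in $\tilde K$ are unexamined, so each
leaving edge leads to at most $\chi'$ further vertices in conditional
expectation.

\emph{Site percolation.}
Condition on $1$ being open, and examine one at a time the neighbours of the
open vertices reached so far. Every examined vertex, open or closed, is
attached to the exploration tree and receives a lift with the same state. A
mismatch is now an oriented edge $(u,v)$ with $u\in K$ whose lift at $\tilde u$
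does not end at $\tilde v$. The ends of these lifts are exactly the unexamined
neighbours of $\tilde K$. If $M$ is the number of mismatches, it follows that
\[
 p\,\mathbb P(M\ge1)\le\chi'-\chi\le p\chi'\,\mathbb EM .
\]
Fix $C\in\cC$ and a vertex of $C$ other than $1$. If all its other vertices are
open, some edge of $C$ is a mismatch. So $\mathbb P(M\ge1)\ge p^{|C|-2}$.
Conversely, a mismatch $(u,v)$ determines $y$ and $C$ as before. All vertices
of $C\setminus\{y,v\}$ are open, and an open path avoiding $C\setminus\{y\}$
joins $1$ to $y$. Hence $\mathbb EM\le\chi W_1(\cC)/p^2$.
\end{proof}

\begin{lemma}[Defect and cycle weight]\label{lem:weight}
Every tame Cayley graph satisfies
\[
 \kappa W_0(H)/64\le D(H)\le2\kappa W_1(H).
\]
\end{lemma}

\begin{proof}
A free product of copies of $\Z$ and $\Z/2$ covers $H$, and its Cayley graph is
$T_n$. Lemma~\ref{lem:cover} gives the upper bound.

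For the lower bound we show that $\chi(T_n)-\chi(H)\ge\kappa W_0(H)$. The
number $\chi(T_n)$ is the weight of all nonbacktracking walks from $1$ in $H$,
while $\chi(H)$ is at most the weight of the self-avoiding ones. The difference
includes all cycles. In site percolation $\tau(s)=p$ for $s\in S$, so we may
also discard the self-avoiding walks of length at least two that end in $S$.
Their weight is $W_0(H)/p$.
\end{proof}

\section{Interpolation by deleting generators}\label{sec:deletion}

For $s\in S$, let $H-s$ be the subgroup generated by $S\setminus\{s,s^{-1}\}$,
with that generating set. Its cycles are the cycles of $H$ that do not use
$s^{\pm1}$. We refer to each set $\{s,s^{-1}\}$ as a \emph{generator class}.

\subsection{Averaging and the starting graphs}

The first lemma is our counterpart of \cite[Lemma~2.4]{BHOT}.

\begin{lemma}[Averaged generator deletion]\label{lem:deletion}
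If $H$ is tame and has $j\ge1$ generator classes, some $s\in S$ satisfies
\[
 0\le W_1(H)-W_1(H-s)\le\frac{W_2(H)}j,
 \qquad
 0\le D(H)-D(H-s)\le\frac{2\kappa W_2(H)}j .
\]
\end{lemma}

\begin{proof}
A cycle $C$ is destroyed by at most $|C|$ of the $j$ possible deletions. The
sum of $W_1(H)-W_1(H-s)$ over the classes is therefore at most $W_2(H)$. Choose
$s$ with the smallest term.

Let $H'$ be $(H-s)*\Z/2$ if $s$ is an involution, and $(H-s)*\Z$ otherwise.
Sending the new generator to $s$ gives a covering $H'\to H$, and all its
essential cycles use $s^{\pm1}$. Since $D(H')=D(H-s)$ by Lemma~\ref{lem:free},
the second estimate follows from Lemma~\ref{lem:cover}.
\end{proof}

The next graphs take the place of the Ramanujan graphs of \cite{BHOT}.

\begin{lemma}[Many shortest cycles]\label{lem:girth}
For every $L\ge3$ there is $c_L>0$ such that, for all large $n$, some Cayley
graph of degree at most $n$ has girth $L$ and at least $c_Ln^2$ cycles of
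length $L$.
\end{lemma}

\begin{proof}
For $L=3$ take a complete graph, viewed as a Cayley graph of a cyclic group.
For $L\ge4$ choose a prime $q>L$ with $n/(4L)\le q\le n/(2L)$. Take generators
$x_{i,a}$, for $1\le i\le L$ and $a\in\Z/q$, and the $q^2$ relators
\[
 x_{1,a+b}\,x_{2,a+2b}\cdots x_{L,a+Lb}\qquad(a,b\in\Z/q).
\]
Distinct relators share at most one letter. It remains to show that every
nonempty reduced relation has length at least $L$.

A shortest one, of length $h$, bounds a reduced van Kampen diagram that is a
disc \cite[Chapter~V]{LS}. The relators are positive words, so incoming and
outgoing edges alternate around an interior vertex, and its degree is even.
Degree two would produce a cancelling pair of faces. Thus interior vertices
have degree at least four. If there are $V$ vertices, $E$ edges, and $F\ge1$
faces, then
\[
 V-E+F=1,\qquad 2E=LF+h,\qquad 2E\ge4(V-h)+2h .
\]
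These give $h\ge4+(L-4)F\ge L$.
\end{proof}

\subsection{Approximating a prescribed defect}

\begin{lemma}[The first approximation]\label{lem:coarse}
There is a constant $C_1$ such that, for all small $p$ and every
$\eta\in[0,p]$, some Cayley graph $H$ of degree at most $3/(4p)$ satisfies
\[
 0\le\eta-D(H)\le C_1\kappa p^2 .
\]
\end{lemma}

\begin{proof}
Start with the complete graph $H_0$ of degree $n=\lfloor3/(4p)\rfloor$. For
fixed $i\ge3$, the number of nonbacktracking walks of length $i$ from $1$ that
are not self-avoiding is
\[
 n(n-1)^{i-1}-n(n-1)\cdots(n-i+1)=\binom{i-1}2n^{i-1}+O(n^{i-2}).
\]
By Fatou's lemma,
\[
 \liminf_{p\to0}\frac{\chi(T_n)-\chi(H_0)}p
 \ge\sum_{i\ge3}\binom{i-1}2\Big(\frac34\Big)^{i-1}=36 .
\]
Since $\chi(H_0)\le\chi(T_n)\to4$, we have $D(H_0)>p$ for small $p$.

Apply Lemma~\ref{lem:deletion} repeatedly, until the trivial group is reached.
A graph in this chain with $j$ classes has degree $n'\le\min(2j,n)$, and has at
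most $(n')^{i-1}$ cycles of length $i$. Hence
\[
 W_2\le n'p^2\sum_{i\ge3}i^2(3/4)^{i-2}=O(jp^2).
\]
The defect thus decreases from above $p$ to $0$ in steps of size
$O(\kappa p^2)$. Take the first graph whose defect is at most $\eta$.
\end{proof}

\begin{lemma}[Defects at every scale]\label{lem:scale}
For every integer $K\ge2$ there is $c>0$ with the following property. For all
small $p$ and every $\omega\in[p^K,p^{7/4}]$, some Cayley graph $H$ of degree
at most $p^{-2/3}$ satisfies $c\kappa\omega\le D(H)\le\kappa\omega$.
\end{lemma}

\begin{proof}
Put $J=3K+3$. In degree at most $p^{-2/3}$, the cycles longer than $J$
contribute at most $\sum_{i>J}i^2p^{i/3}\le p^{K+1}$ to $W_2$. Therefore, for
small $p$,
\begin{equation}\label{eq:moments}
 W_1\ge\omega/4\quad\Longrightarrow\quad
 W_2\le2JW_1\ \text{ and }\ W_1\le2JW_0 .
\end{equation}
Choose $L\in\{3,\ldots,K+1\}$ with $p^{L-1/4}\le\omega\le p^{L-5/4}$. Start
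with the graph of Lemma~\ref{lem:girth} for $n=\lfloor p^{-2/3}\rfloor$. It has
$W_1\ge c_Ln^2p^L>\omega$. Delete generators using Lemma~\ref{lem:deletion}.

No graph in the chain has a cycle shorter than $L$. One with at most $4J$
classes therefore has $W_1=O(p^L)<\omega/2$. So, as long as $W_1>\omega/2$,
there are more than $4J$ classes, and by \eqref{eq:moments} the next deletion
removes at most half of $W_1$. Some graph in the chain thus has
$\omega/4<W_1\le\omega/2$. Lemma~\ref{lem:weight} and \eqref{eq:moments} give
the claim with $c=1/(512J)$.
\end{proof}

\begin{theorem}[Approximate interpolation]\label{thm:approx}
Fix an integer $K\ge2$. For all small $p$ and every $\eta\in[0,p]$, there are
tame Cayley graphs $H_1,\ldots,H_r$ of total degree at most $4/(5p)$ such that
\[
 0\le\eta-\sum_iD(H_i)\le\kappa p^K .
\]
\end{theorem}

\begin{proof}
Lemma~\ref{lem:coarse} leaves a remainder of at most $\kappa p^{7/4}$. While
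the remainder exceeds $\kappa p^K$, Lemma~\ref{lem:scale} multiplies it by at
most $1-c$ and keeps it nonnegative. This happens $O(\log(1/p))$ times, so the
total degree is at most $3/(4p)+O(p^{-2/3}\log(1/p))$.
\end{proof}

\section{Exact defects from independent relations}\label{sec:relations}

\subsection{A family of groups}

Independent commutator relations are a classical source of continuum many
groups, going back to Hall \cite{Hall}. We need a version with exponentially
many relations at each level and with nearly matching bounds for the effect of
each.

Fix integers $m,k\ge3$. Let
\[
 U=\langle t\rangle*\langle b_1\rangle*\cdots*\langle b_{m-2}\rangle,
\]
where $t$ has infinite order and the $b_i$ are involutions. Its Cayley graph is
$T_m$. Let $N$ be the normal closure of $t^k$, and put $B=U/N$. In the Cayley
graph of $B$, each coset $g\langle t\rangle$ spans a $k$-gon, which we call a
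\emph{polygon}. All other edges are bridges. The fundamental group of this
graph is $N$. Removing one edge from each polygon leaves a spanning tree, and
gives a free basis $(u_f)$ of $N$ indexed by the polygons.

For a pair $e=\{f,f'\}$ of distinct polygons, let
$\rho_e:N\to\langle u_f,u_{f'}\rangle$ delete all other basis letters. This map
corresponds to attaching discs to the other polygons, so its kernel does not
depend on the spanning tree.

For $\ell\ge1$ consider the words
\[
 w=b_{i_1}t^{\pm1}b_{i_2}t^{\pm1}\cdots t^{\pm1}b_{i_\ell},
\]
and let $\cV_\ell$ contain one word from each set $\{w,w^{-1}\}$. Then
\begin{equation}\label{eq:count}
 2^{\ell-2}(m-2)^\ell\le|\cV_\ell|\le2^\ell(m-2)^\ell .
\end{equation}
A \emph{$w$-pair} is a pair of polygons
$\{g\langle t\rangle,gw\langle t\rangle\}$ with $g\in B$. The shortest path
between them reads $w^{\pm1}$, so a pair belongs to at most one
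$w\in\bigcup_\ell\cV_\ell$. For $A\subseteq\bigcup_\ell\cV_\ell$ define
\[
 R_A=\{v\in[N,N]:\ \rho_e(v)=1
       \text{ unless $e$ is a $w$-pair with }w\in A\}.
\]
Translations of $B$ preserve the set of $w$-pairs, so $R_A$ is normal in $U$.
Put $G_A=U/R_A$. It covers $B$, and hence is a Cayley graph of degree $m$. If
$A\subseteq A'$, then $G_A$ covers $G_{A'}$.

For $w\in\cV_\ell$, the commutator $r_w=[t^k,wt^kw^{-1}]$ has length
\[
 L_\ell=4k+8\ell-4 .
\]
The element $\rho_e(r_w)$ is nontrivial exactly when
$e=\{\langle t\rangle,w\langle t\rangle\}$. Consequently
\begin{equation}\label{eq:independent}
 r_w\in R_A\quad\Longleftrightarrow\quad w\in A .
\end{equation}
For the rest of this section assume that $(m-1)p\le3/4$, so that all $G_A$ are
tame.

\subsection{Two estimates}

\begin{lemma}[The effect of a relation]\label{lem:relation}
For $1<\theta\le1.01$ there are constants $k_\theta$ and $C_\theta$, depending
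only on $\theta$, such that for $k\ge k_\theta$ and $A\subseteq A'$,
\[
 \frac\kappa{64}\sum_{w\in A'\setminus A}p^{|r_w|}
 \le D(G_{A'})-D(G_A)
 \le C_\theta\,\kappa\sum_{w\in A'\setminus A}(\theta^2p)^{|r_w|}.
\]
\end{lemma}

\begin{proof}
For the lower bound, add the words one at a time and use
\eqref{eq:independent} and Lemma~\ref{lem:cover}. Monotonicity extends the
bound to infinite sets.

For the upper bound put $z=\theta p$, so that $(m-1)z\le0.76$ and $mz\le1.14$.
For $g\in B$, let $\psi(g)=\sum_vz^{|v|}$, summed over the reduced words $v$ of
$U$ that represent $g$. Let $s$ be a generator. A reduced word other than $s$
that represents $s$ has length at least $k-1$, and its last letter is
determined by the others. Hence, for $k\ge k_\theta$,
\[
 \psi(s)\le z+\sum_{i\ge k-1}m(m-1)^{i-2}z^i
 \le z\bigl(1+5\cdot0.76^{\,k-3}\bigr)\le\theta z .
\]
This has two consequences.
\begin{enumerate}[label=(\alph*)]
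\item For $w\in\cV_\ell$, every walk from $1$ to $w$ in $B$ visits the prefixes
of $w$ in order. Therefore $\psi(w^{\pm1})\le(\theta z)^{2\ell-1}$.
\item A closed walk at $x$ with nonzero winding number around the polygon of
$x$ visits $xt^{\epsilon},xt^{2\epsilon},\ldots,xt^{(k-1)\epsilon}$ in order,
for some sign $\epsilon$. The reduced walks of this kind therefore have total
$z$-weight at most $2(\theta z)^k$.
\end{enumerate}

Let $v$ be the label of an essential cycle for the covering $G_A\to G_{A'}$. It
is cyclically reduced and lies in $R_{A'}\setminus R_A$. So $\rho_e(v)\ne1$ for
some $w$-pair $e=\{f,f'\}$ with $w\in A'\setminus A$. Let $x\in f$ and
$y=xw\in f'$ be the ends of the shortest path between the two polygons.

Cut the closed walk that $v$ traces in $B$ at every visit to $x$ or $y$. A
piece that uses an edge of $f$ is closed at $x$ and uses no edge of $f'$, and
symmetrically for $f'$. Thus $\rho_e(v)$ is conjugate to a product of powers of
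$u_f$ and $u_{f'}$ whose exponents are the winding numbers of these pieces. A
nontrivial element of the commutator subgroup of
$\langle u_f,u_{f'}\rangle$ has at least four syllables. Hence some cyclic
rotation of $v$ has the form
\[
 v'=c_1v_1c_2v_2c_3v_3c_4v_4,
\]
where each $c_i$ is as in (b), the words $v_1,v_3$ represent $w$, and
$v_2,v_4$ represent $w^{-1}$.

For a given $w$, these words $v'$ have total $z$-weight at most
$16(\theta z)^{|r_w|}$. Each arises from at most $|v'|$ cycles. Their
contribution to $W_1$ is therefore at most
\[
 \sum_{v'}|v'|^2p^{|v'|}
 \le16\Big(\sup_ii^2\theta^{-i}\Big)(\theta^2p)^{|r_w|}.
\]
Sum over $w$ and apply Lemma~\ref{lem:cover}.
\end{proof}

\begin{lemma}[The initial defect]\label{lem:initial}
We have
\[
 D(G_\varnothing)\le104\,\kappa km\bigl((m-1)^{19/2}p^{10}\bigr)^k .
\]
\end{lemma}

\begin{proof}
We first show that a nontrivial $v\in R_\varnothing$ has length at least $10k$.
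Choose the spanning tree by removing from each polygon an edge that $v$
traverses least often. Then $v$ is a word of length at most $|v|/k$ in the
basis $(u_f)$. Reduce this word cyclically. Every letter has exponent sum zero,
and at least three different letters occur, because all $\rho_e(v)$ are
trivial.

If each of these letters occurs at least four times, the word has length at
least $12$. Otherwise it is a rotation of $uPu^{-1}Q$, where $P$ and $Q$ are
nonempty reduced words without the letter $u$. Let another letter $u'$ have
exponent sum $a$ in $P$. Deleting all letters except $u$ and $u'$ leaves
$u(u')^au^{-1}(u')^{-a}$, so $a=0$. Thus $P$ and $Q$ lie in $[N,N]$, and each
has length at least four. The word has length at least $10$, as claimed.

Since $B$ has girth $k$, the last $\lceil k/2\rceil-1$ letters of a reduced
closed walk of given length are determined by the earlier ones. So
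$G_\varnothing$ has at most $m(m-1)^{i-k/2}$ cycles of length $i$. For
$y=(m-1)p\le3/4$ we have $\sum_{i\ge10k}iy^i\le52k\,y^{10k}$. The result now
follows from Lemma~\ref{lem:weight}.
\end{proof}

\subsection{Greedy selection and overlap}

The next proof follows Kakeya's greedy argument for the subsums of a series
\cite{Kakeya}.

\begin{proposition}[Exact interpolation]\label{prop:exact}
Let $1<\theta\le1.01$, $k\ge k_\theta$, and $\ell_0\ge1$. Suppose that
\begin{equation}\label{eq:thick}
 \bigl(\tfrac32(m-2)\bigr)^{\ell_0}\ge128\,C_\theta\,\theta^{8k}p^{-8}.
\end{equation}
Then every $\eta$ with $D(G_\varnothing)\le\eta\le\kappa p^{L_{\ell_0}}/64$
equals $D(G_A)$ for some $A$.
\end{proposition}

\begin{proof}
Let $\cV=\bigcup_{\ell\ge\ell_0}\cV_\ell$ and
$a_\ell=C_\theta\kappa(\theta^2p)^{L_\ell}$. By Lemma~\ref{lem:relation},
adding one word of $\cV_\ell$ raises the defect by at most $a_\ell$. Note that
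$\theta^{16}<4/3$. By \eqref{eq:count} and \eqref{eq:thick}, for
$\ell\ge\ell_0$, adding all of $\cV_{\ell+1}$ raises the defect by at least
\begin{equation}\label{eq:next-level}
 \frac{\kappa}{128}\bigl(2(m-2)\bigr)^\ell p^{L_\ell+8}
 \ge C_\theta\kappa\,\theta^{8k+16\ell}p^{L_\ell}\ge a_\ell .
\end{equation}
Moreover $\sum_\ell|\cV_\ell|a_\ell$ converges, because
$2(m-2)\theta^{16}p^8\le2p^7<1$.

List $\cV$ as $w_1,w_2,\ldots$ in order of length, and put $A_0=\varnothing$.
Let $A_i=A_{i-1}\cup\{w_i\}$ if the resulting defect is at most $\eta$.
Otherwise reject $w_i$ and put $A_i=A_{i-1}$. For $A=\bigcup_iA_i$, the
convergence just noted gives $D(G_A)=\lim_iD(G_{A_i})\le\eta$.

If no word is rejected, then $D(G_A)\ge\kappa p^{L_{\ell_0}}/64\ge\eta$, and we
are done. If $w_i\in\cV_\ell$ is rejected, then
\[
 \eta<D(G_{A_{i-1}})+a_\ell .
\]
By \eqref{eq:next-level}, some word of $\cV_{\ell+1}$ must then be rejected as
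well. So there are rejections at all later levels, and
$0\le\eta-D(G_A)<a_\ell$ for all large $\ell$. Hence $D(G_A)=\eta$.
\end{proof}

As $k$ varies, these intervals of defects join up.

\begin{proposition}[All small defects]\label{prop:small}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is an integer $K\ge2$ such that, for all small $p$, every number in
$[0,\kappa p^K]$ is the defect of a tame Cayley graph of degree
$\lceil p^{-1/2}\rceil+2$.
\item There is $p_1>1/3$ with the following property. For each $d\ge4$ there is
$\varepsilon>0$ such that, for all $p\in[1/(d-1),p_1]$, every number in
$[0,\varepsilon]$ is the defect of a tame Cayley graph of degree three.
\end{enumerate}
\end{proposition}

\begin{proof}
The defect $0$ is realized by a tree. In each case we find $\lambda\le5$ and
$k_0$, independent of $p$, such that Proposition~\ref{prop:exact} realizes
\begin{equation}\label{eq:window}
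 [\kappa p^{\lambda k},\,\kappa p^{\lambda(k-1)}]
 \qquad\text{for every }k\ge k_0 .
\end{equation}
These intervals cover $(0,\kappa p^{5k_0}]$, which proves both statements.

(i) Take $m=\lceil p^{-1/2}\rceil+2$, $\theta=1.01$, $\lambda=5$,
$k_0=\max(300,k_\theta)$, and $\ell_0=17+\lceil k/16\rceil$. The following
three estimates hold for small $p$, uniformly in $k\ge k_0$. First, the left
side of \eqref{eq:thick} is at least $p^{-17/2-k/32}$, so \eqref{eq:thick} is
satisfied. Second, $m-1\le2p^{-1/2}$, so Lemma~\ref{lem:initial} gives
\[
 D(G_\varnothing)\le104\,km\,(2^{19/2}p^{1/4})^k\cdot\kappa p^{5k}
 \le\kappa p^{5k}.
\]
Third, $L_{\ell_0}\le9k/2+140$, so $p^{L_{\ell_0}}/64\ge p^{5(k-1)}$. This
proves \eqref{eq:window}.

(ii) Since $2^{19}<3^{12}$, we can choose $\delta\in(0,1)$ and
$p_1\in(1/3,3/8)$ such that
\[
 \sigma:=2^{19/2}p_1^{6-\delta}<1 .
\]
Take $m=3$, $\lambda=4+\delta$, and $\ell_0=\lceil\delta k/9\rceil$. Choose
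$\theta\in(1,1.01]$ with $\theta^8<(3/2)^{\delta/9}$. The following estimates
hold for large $k$, uniformly in $p\in[1/(d-1),p_1]$. The choice of $\theta$
gives \eqref{eq:thick}. Lemma~\ref{lem:initial} gives
\[
 D(G_\varnothing)\le312\,k\sigma^k\cdot\kappa p^{\lambda k}
 \le\kappa p^{\lambda k}.
\]
Finally $L_{\ell_0}\le(4+8\delta/9)k+4$, so
$p^{L_{\ell_0}}/64\ge p^{\lambda(k-1)}$. This again proves
\eqref{eq:window}.
\end{proof}

\section{The interval theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $K$ from Proposition~\ref{prop:small}(i). Let $d$ be large and let
$p\in I_d$. Then $p$ is small and $0\le\eta_d(p)\le p$.
Theorem~\ref{thm:approx} gives tame graphs $H_1,\ldots,H_r$ whose defects sum
to a number in $[\eta_d(p)-\kappa p^K,\eta_d(p)]$. By
Proposition~\ref{prop:small}(i), the remainder is exactly the defect of one
more tame graph $H_{r+1}$. The total degree is at most
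\[
 \frac4{5p}+\lceil p^{-1/2}\rceil+2<\frac1p<d .
\]
Form the free product of $H_1,\ldots,H_{r+1}$ with enough copies of $\Z/2$ to
bring the degree to $d$. These copies have defect zero, so \eqref{eq:eta}
holds. By Lemma~\ref{lem:free}, the free product has $p_*=p$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:halfline}]
Put $p_0=1/(d_0-1)$. If $0<p\le p_0$ and $d=\lceil1+1/p\rceil$, then
$d\ge d_0$ and $p\in I_d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Take $p_1$ and $\varepsilon$ from Proposition~\ref{prop:small}(ii). We have
$1/(d-1)\le1/3<p_1$ and $\eta_d(1/(d-1))=0$. Hence, for all $p$ in some
interval $[1/(d-1),1/(d-1)+\varepsilon_d]$, both $p\le p_1$ and
$0\le\eta_d(p)\le\varepsilon$ hold. Choose a tame graph $H$ of degree three
with $D(H)=\eta_d(p)$. By Lemma~\ref{lem:free}, its free product with $d-3$
copies of $\Z/2$ has $p_*=p$.
\end{proof}

\begin{remark}[The groups obtained]
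The group depends on the model as well as on $p$. It is always a free product
with infinitely many ends. There are only countably many finitely presented
groups, so infinitely presented ones are unavoidable in any result of this
kind.
\end{remark}

\section{Concluding remarks and open directions}

The bond thresholds, the site thresholds, and the reciprocal connective
constants of Cayley graphs each contain an interval $(0,p_0]$. For percolation,
the two ends of the unit interval thus behave in opposite ways: there is a gap
just below $1$ by \cite{PS}, and there is none near $0$. Our arguments leave
the following problems open.

\begin{enumerate}[label=\textup{(P\arabic*)},leftmargin=2.6em]
\item Find the largest $p_0$ for which all of $(0,p_0]$ is realized. Is every
number in $(0,1/2]$ the bond percolation threshold of a Cayley graph?
\item Decide whether $\cP_3$ contains an interval. In degree three there is no
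room for a free factor beside $G_A$, so the lower bound of
Lemma~\ref{lem:relation} would be needed up to the critical point.
\item Decide whether an interval of values is realized by one-ended groups, or
by amenable groups.
\item Prove the analogous result for the critical temperature of the Ising
model. The main missing ingredient is a version of Lemma~\ref{lem:cover}.
\end{enumerate}

\end{document}
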